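\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\calA{\mathcal A}
\def\calD{\mathcal D}
\def\calT{\mathcal T}
\def\bB{\mathbf B}
\def\bG{\mathbf G}
\def\Bor{\mathbf B^{\mathrm{or}}}
\def\pt{\partial}
\def\ti{\widetilde}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Twisted Neumann--Zagier matrices and $Z$-curves]
{Twisted Neumann--Zagier matrices and the relative homology of $Z$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

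\begin{abstract}
Garoufalidis and Yoon proved that the determinant of a twisted Neumann--Zagier
matrix of an ordered ideal triangulation is either zero or the Alexander polynomial
times $(t^n-1)^m/(t-1)$. We identify this matrix with the boundary map of a
relative chain complex. This extends their formula to every ideal triangulation,
with signs that cannot be omitted, and recovers the Alexander polynomial of a knot
when the determinant vanishes. We then determine which exponents occur: for any
knot, all $n$ and exactly the even $m\geq2$. Finally, every $n\geq1$ occurs for
ordered geometric triangulations of hyperbolic knots in $S^3$. This disproves the
determinant-one conjecture of Ben Aribi, Guilloux and Wong on face adjacency matrices.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}
\label{sec.intro}

The Neumann--Zagier matrices of an ideal triangulation record how its tetrahedra
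are arranged around its edges~\cite{NZ}. The same count in the universal cover
gives matrices over the group ring. Garoufalidis and Yoon~\cite{GY} discovered that
one of these, called $\bB$, contains the Alexander polynomial. For an
\emph{ordered} triangulation of a 3-manifold with torus boundary they proved that
\be
\label{eqn.GY}
\det\bB_\alpha(t)=0\qquad\text{or}\qquad
\det\bB_\alpha(t)\doteq\frac{\Delta_\alpha(t)}{t-1}\,(t^n-1)^m
\ee
for some $n\geq0$ and $m\geq1$, and they gave twisted and $L^2$-versions. The extra
factor comes from a family of loops in the triangulation, the $Z$-curves.

This leaves three questions: whether the ordering is needed, which exponents occur,
and what survives when the determinant vanishes. We answer all three. A signed form
of $\bB$ computes the Alexander invariants from every ideal triangulation
(Theorem~\ref{thm.all}), while the unsigned matrices do not determine the Alexander
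polynomial in general (Proposition~\ref{prop.signs}). For ordered triangulations $m$
is even, and every manifold with torus boundary realizes every slope of $Z$-curves
with every even $m\geq2$ (Theorem~\ref{thm.exp}). For a knot, the largest nonzero
minors of $\bB_\alpha(t)$ give the Alexander polynomial even when the matrix is
singular (Theorem~\ref{thm.sing}).

Both examples in~\cite{GY} have $n=1$, and one may expect this of all geometric
triangulations of knot complements. This expectation is closely tied to a conjecture
from Teichm\"uller TQFT. The FAMED condition of Ben Aribi and Wong~\cite{BW} involves
a face adjacency matrix $\calA$. After a search covering more than 42,000 knots,
Ben Aribi, Guilloux and Wong conjectured that $\det\calA=\pm1$ whenever $\calA$ is
invertible, for ordered geometric triangulations of knot complements in $S^3$
\cite[Conjecture~4.1(2)]{BGW}. Kambampati~\cite{Kam} recently proved parts (1) and
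(3) of that conjecture and left this assertion open. We show that $|\det\calA|=n$
when $\calA$ is invertible, and that every $n\geq1$ occurs for geometric
triangulations (Theorem~\ref{thm.geom}). So the assertion is false.

Several ideas come from earlier work. The determinant formulas of
Theorem~\ref{thm.all} are due to~\cite{GY} in the ordered case, and our chain complex
is a topological form of the matrix factorization used there. Orientation signs play
a similar role in Parlak's formula for the taut polynomial~\cite{Par}. The $Z$-curves
of an ordered triangulation form the boundary pattern of a branched spine in the
sense of Benedetti and Petronio~\cite{BP97}, and Theorem~\ref{thm.exp} rests on their
existence theorem~\cite{BP01}. Our geometric examples use layered solid
tori~\cite{JR}, whose hyperbolic geometry was developed by Gu\'eritaud and
Schleimer~\cite{GS}, and the classical passage from a lens space filling to a knot in
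$S^3$; see~\cite{GW}.

Section~\ref{sec.nz} contains the definitions and Section~\ref{sec.det} the
statements. The topological results are proved in Section~\ref{sec.hom}, and the
geometric triangulations are constructed in Section~\ref{sec.geom}.
Section~\ref{sec.example} works out two examples.

\section{Twisted Neumann--Zagier matrices and $Z$-curves}
\label{sec.nz}

Let $M$ be a compact connected oriented 3-manifold whose boundary is a nonempty union
of tori, and put $\pi=\pi_1(M)$. An ideal triangulation $\calT$ of $M$ with $N$
tetrahedra has $N$ edges and $2N$ faces. A \emph{labeling} of $\calT$ consists of a
numbering $0,1,2,3$ of the vertices of each tetrahedron and an orientation of each
edge of $\calT$. No compatibility is required. We call $\calT$ \emph{ordered} if all
face pairings preserve the order of the vertices and every edge points to its larger
label. The shape parameter $z$ is placed on the edges $(01)$ and $(23)$. The parameters
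$z',z''$ go on the other two pairs of opposite edges, as dictated by the orientation
of $M$.

Choose lifts $\ti e_i$ and $\ti\Delta_j$ of the edges and tetrahedra to the universal
cover. Following~\cite{GY}, define $\bG,\bG',\bG''\in M_{N\times N}(\BZ[\pi])$ as
follows. Each edge of $g\ti\Delta_j$ that is identified with $\ti e_i$ contributes
$g\in\pi$ to the $(i,j)$-entry of $\bG$, $\bG'$ or $\bG''$, according as it carries
$z$, $z'$ or $z''$. Put $\bB=\bG''-\bG'$.

An edge carrying $z'$ or $z''$ joins $\{0,1\}$ to $\{2,3\}$. We define the
\emph{signed} matrix $\Bor$ in the same way as $\bB$, except that a contribution is
negated when $\ti e_i$ points from $\{2,3\}$ to $\{0,1\}$. Thus, up to sign, a column
of $\Bor$ records the chain of oriented edges
\be
\label{eqn.quad}
[02]+[13]-[03]-[12]\,.
\ee
If $\calT$ is ordered, then $\Bor=\bB$.

In each tetrahedron, join the centers of the faces $(012)$ and $(013)$ by an arc, and
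those of $(023)$ and $(123)$ by a disjoint arc. The arcs form a link
$Z=Z_1\cup\dots\cup Z_\ell$ in $M$, whose components are the
\emph{$Z$-curves}~\cite{GY}.

Let $\calD$ be the spine dual to $\calT$, and write $\sigma^*$ for the cell dual to an
edge, face or tetrahedron $\sigma$. The cell decomposition of $\pt M$ dual to the cusp
triangulation has one cell $(\sigma,v)$ for each corner $v$ of each $\sigma$. The
manifold $M$ is the mapping cylinder of a map $\pt M\to\calD$ that sends $(\sigma,v)$
onto $\sigma^*$.

Suppose that $\calT$ is ordered. Let $R_+$ and $R_-$ be the unions of the closed
2-cells at the heads and at the tails of the edges. A 1-cell $(f,v)$ separates $R_+$
from $R_-$ exactly when $v$ is the middle vertex of the face $f$. Hence $R_+\cap R_-$
is homotopic to $Z$, as in \cite[Proposition~4.2]{GY}, and we identify the two. The
surface $R_+$ has $N$ two-cells, $4N$ one-cells and $3N$ vertices, so $\chi(R_+)=0$.

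Finally, an ordered triangulation has a \emph{face adjacency matrix}
$\calA\in M_{2N\times2N}(\BZ)$ \cite{BW}. Its columns are indexed by the faces. Each
tetrahedron contributes the two rows
\be
\label{eqn.face}
f_0-f_1+f_2\,,\qquad f_2-f_3\,,
\ee
where $f_k$ is the face opposite to its vertex $k$.

\section{Alexander invariants and their exponents}
\label{sec.det}

Fix an epimorphism $\alpha:\pi\to\BZ$ and put $\Lambda=\BZ[t^{\pm1}]$. For a knot
exterior, $\alpha$ is the abelianization. The Alexander polynomial $\Delta_\alpha(t)$
is the order of $H_1(M;\Lambda)$. For $\rho:\pi\to\mathrm{SL}_k(\BC)$, the twisted
Alexander polynomial $\Delta_{\alpha\otimes\rho}(t)$ is the Reidemeister torsion of $M$
with coefficients in $\BC(t)^k$, taken to be zero if the complex is not acyclic. It is
normalized so that the trivial representation of dimension one gives
$\Delta_\alpha(t)/(t-1)$. Subscripts $\alpha$ and $\alpha\otimes\rho$ on a matrix denote
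its images under these homomorphisms.

We write $\tau^{(2)}(M,\alpha)$ for the $L^2$-Alexander torsion~\cite{DFL}. For a square
matrix $X$ over $\BZ[\pi]$, the function $\det(X,\alpha)$ sends $t>0$ to the regular
Fuglede--Kadison determinant of the image of $X$ under $g\mapsto t^{\alpha(g)}g$. The
symbol $\doteq$ denotes equality up to a sign and a power of $t$.

\subsection{Arbitrary triangulations}

\begin{theorem}
\label{thm.all}
Let $\calT$ be any labeled ideal triangulation of $M$.
\begin{itemize}
\item[(a)] The matrix $\Bor$, acting on row vectors, fits into an exact sequence
\[
0\to H_2(M,Z;\BZ[\pi])\to\BZ[\pi]^N\xrightarrow{\ \Bor\ }\BZ[\pi]^N
\to H_1(M,Z;\BZ[\pi])\to0\,.
\]
\item[(b)] For every $\rho$ we have
\begin{align}
\label{eqn.det1}
\det\Bor_\alpha(t)&\doteq\frac{\Delta_\alpha(t)}{t-1}\prod_i\big(t^{\alpha(Z_i)}-1\big)\,,\\
\label{eqn.det2}
\det\Bor_{\alpha\otimes\rho}(t)&\doteq\Delta_{\alpha\otimes\rho}(t)
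\prod_i\det\big(\rho(Z_i)\,t^{\alpha(Z_i)}-I_k\big)\,.
\end{align}
If every $Z_i$ has infinite order in $\pi$, then also
\be
\label{eqn.det3}
\det(\Bor,\alpha)\doteq\tau^{(2)}(M,\alpha)\prod_i\max\{1,t^{\alpha(Z_i)}\}\,.
\ee
\item[(c)] Every ideal triangulation has a labeling for which $Z$ is connected and
$\alpha(Z)\neq0$. For this labeling \eqref{eqn.det3} applies, and none of the three
products vanishes.
\end{itemize}
\end{theorem}

Without an ordering, the signs are necessary.

\begin{proposition}
\label{prop.signs}
There are two ideally triangulated manifolds with torus boundary that have the same
matrices $\bG_\alpha(t),\bG'_\alpha(t),\bG''_\alpha(t)$ and different Alexander
polynomials.
\end{proposition}

\subsection{The exponents of an ordered triangulation}

\begin{theorem}
\label{thm.exp}
Suppose that $\pt M$ is a single torus.
\begin{itemize}
\item[(a)] If $\calT$ is ordered, then either some $Z$-curve bounds a disk in $\pt M$
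and $\det\bB_{\alpha\otimes\rho}(t)=0$ for all $\rho$, or $Z$ consists of an even number
$m\geq2$ of parallel copies of a slope $\gamma$.
\item[(b)] For every slope $\gamma$ and every even $m\geq2$, there is an ordered ideal
triangulation of $M$ whose $Z$-curves are $m$ parallel copies of $\gamma$.
\end{itemize}
Consequently, as $\calT$ ranges over the ordered triangulations of $M$, the values of
$\det\bB_\alpha(t)$ are, up to $\doteq$, exactly
\[
\frac{\Delta_\alpha(t)}{t-1}\,\big(t^{\alpha(\gamma)}-1\big)^m\,,
\qquad \gamma\text{ a slope},\quad m=2,4,6,\dots\,.
\]
\end{theorem}

For a knot, $\alpha(\gamma)$ takes every integer value, so all $n$ occur
in~\eqref{eqn.GY}. The nonzero values of $\det\bB_{\alpha\otimes\rho}(t)$ are determined
in the same way by~\eqref{eqn.det2}. Taking $m=2$ and $\gamma$ a meridian, or a slope
with $\alpha(\gamma)=0$, gives the following.

\begin{corollary}
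\label{cor.best}
The exterior of any knot in an integral homology sphere has an ordered triangulation
with $\det\bB_\alpha(t)\doteq(t-1)\Delta_\alpha(t)$. If $\pt M$ is an incompressible
torus, then $M$ has an ordered triangulation with
$\det(\bB,\alpha)\doteq\tau^{(2)}(M,\alpha)$.
\end{corollary}

The next theorem removes the first alternative of~\eqref{eqn.GY} for knots.

\begin{theorem}
\label{thm.sing}
Let $\calT$ be an ordered triangulation of the exterior of a knot in an integral
homology sphere. Let $r$ be the number of $Z$-curves with $\alpha(Z_i)=0$. The remaining
$m=\ell-r$ curves have a common value $n=|\alpha(Z_i)|$. Then $\bB_\alpha(t)$ has rank
$N-r$, and the greatest common divisor of its minors of size $N-r$ is
\[
\frac{\Delta_\alpha(t)}{t-1}\,(t^n-1)^m\quad\text{if }m>0\,,\qquad\qquad
\Delta_\alpha(t)\quad\text{if }m=0\,.
\]
\end{theorem}

\subsection{Geometric triangulations and the face adjacency matrix}

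\begin{proposition}
\label{prop.face}
If $\calT$ is ordered, then $\coker\calA\cong H_1(M,R_+;\BZ)$. For the exterior of a
knot in an integral homology sphere, $|\det\calA|=|\alpha(Z_1)|$ if there are exactly
two $Z$-curves, and $\det\calA=0$ otherwise.
\end{proposition}

For knots, Kambampati~\cite{Kam} showed that $\coker\calA$ is cyclic when it is finite,
and described its order as the divisibility of a class in an auxiliary complex.
Proposition~\ref{prop.face} identifies this order with the exponent $n$
of~\eqref{eqn.GY}.

A triangulation is \emph{geometric} if the complete hyperbolic structure is obtained by
gluing its tetrahedra as positively oriented ideal tetrahedra.

\begin{theorem}
\label{thm.geom}
For every $n\geq1$ there are infinitely many hyperbolic knots in $S^3$ whose complements
have an ordered geometric triangulation with exactly two $Z$-curves and
\[
\det\bB_\alpha(t)\doteq\frac{\Delta_\alpha(t)}{t-1}\,(t^n-1)^2\,,\qquad |\det\calA|=n\,.
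\]
\end{theorem}

For $n\geq2$ these are counterexamples to the determinant-one assertion of~\cite{BGW}.
They are not degenerate from the point of view of that paper: since $\calA$ is
invertible, they are FAMED by~\cite{Kam}.

\begin{remark}
The triangulations that we construct for Theorem~\ref{thm.exp} are not geometric. We do
not determine which pairs $(n,m)$ with $m\geq4$ occur for geometric triangulations of
knot complements. Nor do we know whether the first part of Corollary~\ref{cor.best} can
be achieved by a geometric triangulation for every hyperbolic knot.
\end{remark}

\section{Relative homology and twisted NZ matrices}
\label{sec.hom}

\subsection{The pair $(M,Z)$}

\begin{proof}[Proof of Theorem~\ref{thm.all}]
We work in the universal cover. Orient the tetrahedra by $M$, the edges by the labeling
and the faces arbitrarily. With suitable orientations of the dual cells, the boundary
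maps of $\calD$ are given by the incidence numbers of the triangulation:
\[
\pt e^*=\sum_f[f:e]\,f^*\,,\qquad \pt f^*=\sum_\Delta[\Delta:f]\,\Delta^*\,.
\]
Split each vertex $\Delta^*$ into two vertices $\Delta_{01}$ and $\Delta_{23}$, joined by
a new 1-cell $\delta_\Delta$ with $\pt\delta_\Delta=\Delta_{01}-\Delta_{23}$. Attach the
edges dual to $(012)$ and $(013)$ to $\Delta_{01}$, and the other two to $\Delta_{23}$.
Let the attaching maps of the 2-cells run along the new 1-cells where necessary.

This gives a complex $\calD'$, and collapsing the new 1-cells is a simple homotopy
equivalence $\calD'\to\calD$. The old 1-cells form a subcomplex of $\calD'$, which is $Z$.
The only cells outside $Z$ are the $\delta_\Delta$ and the $e^*$. In $\calD'$, write
\[
\pt e^*=\sum_f[f:e]\,f^*-\sum_\Delta b(e,\Delta)\,\delta_\Delta\,.
\]
Let $\epsilon(\Delta)=\pm1$ compare the numbering of $\Delta$ with the orientation of $M$.
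The coefficient of $\Delta_{01}$ in $\pt\pt e^*=0$ shows that $b(e,\Delta)$ is the
coefficient of $e$ in
\[
\epsilon(\Delta)\,\pt\big([013]-[012]\big)=\epsilon(\Delta)\big([02]+[13]-[03]-[12]\big)\,.
\]
By~\eqref{eqn.quad}, the chain complex of $(\calD',Z)$ is therefore $\Bor$, placed in
degrees $2$ and $1$, up to the signs of the columns. This proves (a).

For (b), use coefficients in $\BC(t)^k$ and the exact sequence of based complexes
\[
0\to C_*(Z)\to C_*(\calD')\to C_*(\calD',Z)\to0\,.
\]
The circle $Z_i$ is acyclic exactly when $\det(\rho(Z_i)t^{\alpha(Z_i)}-I_k)\neq0$, and
then its torsion is the inverse of this determinant. If all $Z_i$ are acyclic, then $M$
is acyclic exactly when $(M,Z)$ is, and \eqref{eqn.det2} is the multiplicativity of
torsion~\cite{Tur}. If some $Z_i$ is not acyclic, then $H_0(Z)\neq0$, whereas $H_0(M)=0$
because $\alpha\neq0$. Hence $H_1(M,Z)\neq0$, and both sides of~\eqref{eqn.det2} vanish.
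Equation~\eqref{eqn.det1} is the case of trivial $\rho$.

If $Z_i$ has infinite order, then its twisted $L^2$-complex is weakly acyclic and of
determinant class, with torsion $\max\{1,t^{\alpha(Z_i)}\}^{-1}$ up to a power of
$t$~\cite{DFL}. The sum formula \cite[Theorem~3.35]{Luck}, applied to the same exact
sequence, gives~\eqref{eqn.det3}.

For (c), note that the 1-skeleton of $\calD$ is a connected 4-valent graph, so it has an
Euler circuit $C$. The circuit pairs up the four faces of each tetrahedron. Any such
pairing is the one used in the definition of $Z$ for some numbering of the vertices.
Hence there is a labeling with $Z=C$, and it remains to arrange that $\alpha(C)\neq0$.

The circuit passes through each vertex $v$ twice. Let $C_v$ be one of the two loops into
which $v$ divides it. The graph is obtained from the circle $C$ by identifying $N$ pairs
of points, so its first homology is generated by $C$ and the loops $C_v$. If
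$\alpha(C)=0$, it follows that $\alpha(C_v)\neq0$ for some $v$. Traversing $C_v$ backwards
gives an Euler circuit on which $\alpha$ equals $-2\alpha(C_v)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sing}]
The $Z$-curves are disjoint simple curves in a torus, so the essential ones are parallel.
This gives the common value $n$. The chain complex above, with coefficients in $\Lambda$,
gives an exact sequence
\[
H_1(Z;\Lambda)\to H_1(M;\Lambda)\to\coker\bB_\alpha\to H_0(Z;\Lambda)\to\Lambda/(t-1)\to0\,,
\]
in which $H_0(Z;\Lambda)=\Lambda^r\oplus(\Lambda/(t^n-1))^m$.

The module $H_1(Z;\Lambda)$ is generated by lifts of the curves with $\alpha(Z_i)=0$. Each
of these bounds a disk or a Seifert surface, which lifts to the infinite cyclic cover. So
the first map is zero. Since $H_1(M;\Lambda)$ is a torsion module, $\coker\bB_\alpha$ has
rank $r$, and its torsion submodule is an extension of
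\[
\ker\Big(\big(\Lambda/(t^n-1)\big)^m\to\Lambda/(t-1)\Big)
\]
by $H_1(M;\Lambda)$. This kernel has order $(t^n-1)^m/(t-1)$ if $m>0$, and is zero if
$m=0$. Orders are multiplicative. The order of the torsion submodule of a module is the
greatest common divisor of the largest nonzero minors of a presentation matrix
\cite[Section~4]{Tur}, and the theorem follows.
\end{proof}

\subsection{The pair $(M,R_+)$}

\begin{proof}[Proof of Proposition~\ref{prop.face}]
Orient each cell $(\sigma,v)$ like $\sigma^*$. The chain map
$C_*(R_+;\BZ)\to C_*(\calD;\BZ)$ is surjective, and bijective in degree $2$. If $K_*$
denotes its kernel, then $H_1(M,R_+)\cong H_0(K_*)$.

The group $K_1$ has a basis consisting of the chains
$(f,\text{top})-(f,\text{middle})$, one for each face $f$. The group $K_0$ has a basis with
two elements for each tetrahedron,
\[
s_\Delta=(\Delta,3)-(\Delta,2)\,,\qquad s'_\Delta=(\Delta,2)-(\Delta,1)\,.
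\]
The faces $f_0,f_1,f_2,f_3$ of $\Delta$ contribute to the boundary map $\epsilon(\Delta)$
times
\[
s_\Delta\,,\qquad -s_\Delta\,,\qquad s_\Delta+s'_\Delta\,,\qquad -s'_\Delta\,,
\]
respectively. Comparing with~\eqref{eqn.face}, the map $K_1\to K_0$ is $\calA$ up to the
signs of the rows. This proves the first claim.

Now let $M$ be a knot exterior. If $R_+$ is disconnected, then $H_1(M,R_+)$ is infinite.
If $R_+$ is connected, then it is an annulus, because $\chi(R_+)=0$ and
$Z\neq\emptyset$. In this case $\ell=2$ and $H_1(M,R_+)\cong\BZ/\alpha(Z_1)$. Finally, if
$\ell=2$ and $R_+$ is disconnected, then both curves are inessential, so $\alpha(Z_1)=0$
and the formula holds again.
\end{proof}

\subsection{Prescribing the $Z$-curves}

Ordered triangulations are dual to branched standard spines. Such a spine carries a
nowhere zero vector field that exits through $R_+$, enters through $R_-$, and is concavely
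tangent to the boundary along $Z$~\cite{BP97}. Benedetti and Petronio show that a splitting
of $\pt M$ into two surfaces with common boundary comes from a concave field when the
surfaces have Euler characteristic $\chi(M)$. They also show that every concave field is
represented by a branched standard spine of $M$ minus a ball
\cite[Section~1 and Theorem~2.1]{BP01}. In our terms, their result reads as follows.

\begin{itemize}
\item[(BP)] Let $\Gamma\subset\pt M$ be the common boundary of two complementary
subsurfaces, each of Euler characteristic zero. Let $M^\circ$ be $M$ with an open ball
removed, and let $S$ be the new boundary sphere. Then $M^\circ$ has an ordered ideal
triangulation whose $Z$-curves are $\Gamma$ and a single circle on $S$.
\end{itemize}

We remove the sphere by an ordered version of the usual tunnel construction for
spines~\cite{Mat}.

\begin{proposition}
\label{prop.real}
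If $\Gamma$ is as in \textup{(BP)} and nonempty, then $M$ has an ordered ideal
triangulation with $Z$ isotopic to $\Gamma$.
\end{proposition}

\begin{proof}
Start with the triangulation in (BP) and its dual spine $\calD^\circ$. Color each face
according to whether its middle vertex lies on $S$. Both colors occur and the dual graph is
connected, so some tetrahedron $\Delta$ has faces of both colors. Write $S_j$ for the
component of $\pt M^\circ$ at the vertex $j$ of $\Delta$. Then exactly one of $S_1,S_2$
equals $S$.

In the region of $\calD^\circ$ dual to the edge $(03)$, take a short arc $c$ that cuts off
the corner at $\Delta^*$. It runs from the singular edge dual to $(013)$ to the one dual to
$(023)$. Thicken $c$ to a cylinder $D^2\times[0,1]$ with one end disk in the two sheets dual
to $(01)$ and $(13)$, and the other in the two sheets dual to $(02)$ and $(23)$. Put
\[
\calD''=\big(\calD^\circ\cup(D^2\times[0,1])\big)\setminus\big(\operatorname{int}D^2\times[0,1]\big)\,.
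\]
The two end disks face $S_1$ and $S_2$. Hence $\calD''$ is a simple spine of the manifold
obtained from $M^\circ$ by drilling a tunnel from $S_1$ to $S_2$. This tunnel joins the
sphere $S$ to a different boundary component, so the drilled manifold is homeomorphic to $M$.

We check that $\calD''$ is standard. Every singular edge still ends at vertices. The
regions are obtained by cutting one region of $\calD^\circ$ along $c$ and then attaching two
bands, the halves of the tube. Assign to each disk the pair of boundary components at the
tail and the head of its dual edge. One band joins disks of types $(S_0,S_1)$ and
$(S_0,S_2)$. The other joins disks of types $(S_1,S_3)$ and $(S_2,S_3)$. Since $S_1\neq S_2$,
neither band joins a disk to itself, and the two bands do not join the same two disks. So all
regions of $\calD''$ are disks.

The triangulation dual to $\calD''$ has the same tetrahedra as before. The faces $(013)$ and
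$(023)$ of $\Delta$ are now glued to each other, and so are their former partners. Both new
pairings preserve the vertex order: the lowest vertices correspond to one side of the tube,
the middle ones to its inside, and the highest ones to its other side. Thus the
triangulation is ordered. Its $Z$-curves are obtained by a band sum, along the tunnel, of the
circle on $S$ with a component of $\Gamma$. The result is isotopic to $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.exp}]
A $Z$-curve that bounds a disk makes the product in~\eqref{eqn.det2} vanish. If there is no
such curve, then the $Z$-curves are parallel. They cut $\pt M$ into annuli that belong
alternately to $R_+$ and $R_-$, so their number is even. This proves (a). Part (b) is
Proposition~\ref{prop.real} for $m$ parallel copies of $\gamma$. The list of values now follows
from~\eqref{eqn.det1}; it includes zero because some slope has $\alpha(\gamma)=0$.
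\end{proof}

\section{Geometric triangulations with a prescribed exponent}
\label{sec.geom}

To prove Theorem~\ref{thm.geom}, we build an ordered geometric triangulation of a manifold that
has a Dehn filling with finite cyclic fundamental group, along a slope different from that of
its $Z$-curves. We then lift to the universal cover of the filling.

In this section, brackets list the vertices of an ordered simplex from lowest to highest. The
\emph{first}, \emph{second} and \emph{long} edges of a triangle $[ijk]$ are $ij$, $jk$ and $ik$.

\subsection{Ordered layered solid tori}
\label{sub.lst}

Triangulate the torus $\BR^2/(\BZ p+\BZ q)$ by the ordered triangles
\[
F=[0,p,p+q]\,,\qquad F'=[0,q,p+q]\,.
\]
The first, second and long edges of the torus are those of $F$. For coprime positive integers
$a,b$, define an ordered complex $V(a,b)$ attached to this torus as follows.
\begin{itemize}
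\item If $a=b=1$, glue $F$ to $F'$ preserving the order. This identifies $p$ with $q$.
\item If $a>b$, attach the tetrahedron $[0,p,q,p+q]$ along $F$ and $F'$. Its other two faces form
a torus with first edge $p$ and second edge $q-p$. Attach $V(a-b,b)$ to it.
\item If $a<b$, attach the tetrahedron $[0,q,p,p+q]$ along $F$ and $F'$. Its other two faces form
a torus with first edge $p-q$ and second edge $q$. Attach $V(a,b-a)$ to it.
\end{itemize}
For $(a,b)\neq(1,1)$ this is the layered solid torus with meridian $ap-bq$~\cite{JR}. The link of
its vertex is a disk, and it has one interior edge fewer than it has tetrahedra. In every
tetrahedron, each of the two arcs of $Z$ joins an outer face to an inner face. Hence $Z$ meets
$V(a,b)$ in a single arc from $F$ to $F'$.

\subsection{The construction}
\label{sub.constr}

Fix $n\geq1$, let $c$ be a large integer, and put $b=4c-1-n$. Take a bipyramid with poles $0,4$
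and equator $1,2,3$, divided into the three ordered tetrahedra
\[
[0124]\,,\qquad[0234]\,,\qquad[0314]\,.
\]
Close up its six faces as follows:
\begin{itemize}
\item glue $[314]$ to $[031]$;
\item attach $V_1=V(b,1)$ along $(F_1,F_1')=([023],[124])$;
\item attach $V_2=V(c,2c-1)$ along $(F_2,F_2')=([012],[234])$.
\end{itemize}
Besides the axis $04$, the edges of the bipyramid fall into four classes:
\[
u=\{03,14,31\}\,,\qquad v=\{12,23\}\,,\qquad w=\{01,34\}\,,\qquad d=\{02,24\}\,.
\]
The first, second and long edges are $d,v,u$ for $V_1$, and $w,v,d$ for $V_2$.

The faces containing $0$ and the faces containing $4$ have opposite signs in the boundary of the
bipyramid, as do $F$ and $F'$ in the torus. So the resulting complex is orientable. It is ordered,
has one vertex, and has as many edges as tetrahedra. Therefore the vertex link is a torus, and we
obtain an ordered ideal triangulation $\calT_{n,c}$ of a manifold $M_{n,c}$ with torus boundary.

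Inside the bipyramid, $Z$ consists of three arcs. They join $[023]$ to $[124]$, $[012]$ to $[314]$,
and $[031]$ to $[234]$. The first arc closes up through $V_1$ to a curve $\gamma$. The other two
close up, through the face gluing and $V_2$, to a second curve. So there are exactly two $Z$-curves.

\begin{lemma}
\label{lem.group}
The group $H_1(M_{n,c};\BZ)/\langle\gamma\rangle$ has order $n$. There is a slope $\beta$ whose Dehn
filling has cyclic fundamental group of order
\[
h=(6c-1)^2-(9c-2)\,n\,.
\]
\end{lemma}

\begin{proof}
Fix a lift of the bipyramid to the universal cover. Let $x$ be the deck transformation that takes
its face $[314]$ to its face $[031]$. The boundary of the lift of $V_i$ adjacent to $F_i$ is covered
by the tiled plane of Section~\ref{sub.lst}, with $F_i=[0,p,p+q]$. Let $p_i,q_i$ be the deck
transformations given by the translations $p,q$. Let $\sigma_i$ be the one that takes the face $F_i'$
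of the lifted bipyramid to the tile $[0,q,p+q]$. Then
\begin{itemize}
\item $\sigma_i$ takes the long edge of $F_i'$ to the long edge of $F_i$;
\item $q_i^{-1}\sigma_i$ takes the second edge of $F_i'$ to the first edge of $F_i$;
\item $p_i\sigma_i$ takes the first edge of $F_i'$ to the second edge of $F_i$.
\end{itemize}
Write $y=\sigma_2$. By van Kampen's theorem, the fundamental group is generated by
$x,y,\sigma_1,p_i,q_i$, subject to the relations of the solid tori,
\be
\label{eqn.tori}
[p_1,q_1]=[p_2,q_2]=1\,,\qquad p_1^{\,b}=q_1\,,\qquad p_2^{\,c}=q_2^{\,2c-1}\,,
\ee
and to one relation for each of the edges $u,d,w,v$:
\[
\sigma_1=x^2\,,\qquad q_1^{-1}\sigma_1=y\,,\qquad q_2^{-1}y=x\,,\qquad p_1\sigma_1p_2y=1\,.
\]
The edge relations amount to $\sigma_1=x^2$ and
\be
\label{eqn.edges}
q_1=x^2y^{-1}\,,\qquad q_2=yx^{-1}\,,\qquad p_1=(x^2p_2y)^{-1}\,.
\ee

The curve $\gamma$ passes from the middle vertex of $F_1$ to the middle vertex of $F_1'$ through the
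vertex link of $V_1$. It is therefore represented by $p_1q_1^{-1}\sigma_1=p_1y$. Killing it in
homology gives $p_1=-y$ and $p_2=-2x$. The last two relations in~\eqref{eqn.tori} become
\[
2x+(b-1)y=0\,,\qquad x+(2c-1)y=0\,.
\]
Their determinant is $2(2c-1)-(b-1)=n$, which proves the first claim.

Next, $y$ takes the vertex $4$ to $2$, the element $p_2y$ takes $2$ to $1$, and $x^{-1}$ takes $1$ to
$4$. Hence
\[
\beta=x^{-1}p_2y^2
\]
fixes the vertex $4$ and is peripheral. The same holds after drilling out the cores of $V_1$ and
$V_2$, which deletes the last two relations in~\eqref{eqn.tori}. The first homology of the drilled
manifold is free on $x,y,p_2$, and $\beta$ is primitive in it. So $\beta$ is a slope.

Filling along $\beta$ sets $p_2=xy^{-2}$. Then $p_2q_2=xy^{-1}x^{-1}$ and $q_2p_2=y^{-1}$, so $x$ and
$y$ commute. The filled group is thus abelian and generated by $x,y$. In additive notation,
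\[
p_1=y-3x\,,\qquad q_1=2x-y\,,\qquad p_2=x-2y\,,\qquad q_2=y-x\,,
\]
and the remaining relations are
\[
(3b+2)x=(b+1)y\,,\qquad(3c-1)x=(4c-1)y\,.
\]
Since $3b+2$ and $b+1$ are coprime, the group is cyclic. Its order is
$(3b+2)(4c-1)-(b+1)(3c-1)=h$.
\end{proof}

\subsection{The hyperbolic structure}

We use the standard description of ideal tetrahedra decorated with horospheres; see~\cite{LY}. The
\emph{$\lambda$-length} of an edge is $e^{l/2}$, where $l$ is the signed distance between its two
horospheres. Six positive numbers are the $\lambda$-lengths of a decorated tetrahedron exactly when the
three products over pairs of opposite edges are the sides of a nondegenerate Euclidean triangle. The
dihedral angle at a pair of opposite edges is then the angle opposite to the corresponding side.

Suppose that $\lambda$-lengths with this property are assigned to the edges of a triangulation. The
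tetrahedra then glue with matching horospheres. If every angle sum is $2\pi$, this gives a complete
hyperbolic structure. When there are as many edges as tetrahedra, it is enough that every angle sum lies
in $2\pi\BZ$, because the sums are positive and their average is $2\pi$.

\begin{lemma}
\label{lem.sinh}
Let $a,b$ be positive integers, not both $1$. If $X,Y\in\BC^*$ satisfy
\be
\label{eqn.XY}
aX+bY=\pi i\,,\qquad0<\arg(Y/X)<\pi/2\,,
\ee
then $0<\arg(\sinh Y/\sinh X)<\pi/2$.
\end{lemma}

\begin{proof}
By~\eqref{eqn.XY} we can write $X=r+i\varphi$ and $Y=-s+i\psi$ with $r,s,\varphi,\psi>0$ and
\[
ar=bs\,,\qquad a\varphi+b\psi=\pi\,,\qquad rs<\varphi\psi\,.
\]
The symmetry $(a,b,X,Y)\mapsto(b,a,-\overline Y,-\overline X)$ lets us assume that $b\geq2$, so that
$\psi<\pi/2$. Put $\xi=\tanh r\cot\varphi$ and $\eta=\tanh s\cot\psi>0$. Then $\sinh X$ and $\sinh Y$ are
positive multiples of $i+\xi$ and $i-\eta$. So $\sinh Y/\sinh X$ is a positive multiple of
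$(1-\xi\eta)+i(\xi+\eta)$, and we must show that $\xi\eta<1$ and $\xi+\eta>0$.

If $\varphi\leq\pi/2$, then $0\leq\xi<r/\varphi$ and $0<\eta<s/\psi$, which gives both inequalities. If
$\varphi>\pi/2$, then $a=1$ and $b\psi<\pi/2$. In this case
\[
0<-\xi=\frac{\tanh bs}{\tan b\psi}<\frac{b\tanh s}{b\tan\psi}=\eta\,,
\]
and both inequalities hold again.
\end{proof}

\begin{lemma}
\label{lem.lst}
Let $a,b$ be coprime, not both $1$, and let $X,Y$ satisfy~\eqref{eqn.XY}. Put
\[
f=\frac{\sinh X}{\sinh Y}\,,\qquad g=\frac{\sinh(X-Y)}{\sinh Y}\,.
\]
Then $V(a,b)$ can be built from decorated ideal tetrahedra so that all interior angle sums lie in
$2\pi\BZ$, and the first, second and long boundary edges have $\lambda$-lengths $|f|,1,|g|$ and angle sums
congruent modulo $2\pi$ to
\be
\label{eqn.theta}
\arg g^2\,,\qquad\arg(f^2/g^2)\,,\qquad\arg f^{-2}\,.
\ee
\end{lemma}

\begin{proof}
Abbreviate $A=\sinh X$, $B=\sinh Y$ and $C_\pm=\sinh(X\pm Y)$, so that $C_+C_-=A^2-B^2$. We give the
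boundary edges the $\lambda$-lengths $|A|,|B|,|C_-|$ and rescale at the end. The three values
in~\eqref{eqn.theta} are the arguments of
\be
\label{eqn.theta2}
C_-^2/B^2\,,\qquad A^2/C_-^2\,,\qquad B^2/A^2\,.
\ee
We prove by induction on $a+b$ that the angle sum at any edge of $V(a,b)$ is congruent to the sum of the
values attached to the boundary edges that it contains. In this form the statement includes $a=b=1$. There
$A=B$, so the two identified edges have equal lengths and their values add up to $0$. The value of the long
edge is also $0$.

Now let $(a,b)\neq(1,1)$, and give the new edge of the outermost tetrahedron the length $|C_+|$. The three
products of opposite lengths are the sides of the triangle with vertices $0,A^2,B^2$. By
Lemma~\ref{lem.sinh}, this triangle is nondegenerate and counterclockwise. So the tetrahedron exists, and
its dihedral angles are
\[
\arg\frac{-C_+C_-}{B^2}\ \text{ at the two edges }p\,,\qquad
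\arg\frac{A^2}{C_+C_-}\ \text{ at the two edges }q\,,
\]
and $\arg(B^2/A^2)$ at the long edge and at the new edge.

Apply the induction hypothesis to $V(a-b,b)$ with $(X,X+Y)$ if $a>b$, and to $V(a,b-a)$ with $(X+Y,Y)$ if
$a<b$. These pairs again satisfy~\eqref{eqn.XY}. In both cases the edges $p$, $q$ and the new edge receive
the lengths $|A|,|B|,|C_+|$ and the values
\[
\arg(B^2/C_+^2)\,,\qquad\arg(C_+^2/A^2)\,,\qquad\arg(A^2/B^2)\,.
\]
Adding the angles of the outermost tetrahedron gives the arguments of~\eqref{eqn.theta2} at $p$, $q$ and the
long edge, and $0$ at the new edge.
\end{proof}

\begin{proposition}
\label{prop.hyp}
For fixed $n$ and all sufficiently large $c$, the triangulation $\calT_{n,c}$ is geometric.
\end{proposition}

\begin{proof}
Put $(a_1,b_1)=(b,1)$ and $(a_2,b_2)=(c,2c-1)$. For $\tau$ in the lower half plane, let
$Y=\pi i/(a_j\tau+b_j)$ and $X=\tau Y$, and write $f_j(\tau),g_j(\tau)$ for the quantities of
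Lemma~\ref{lem.lst}. As $c\to\infty$, we have $Y\to0$ uniformly on compact sets. Hence
$f_j(\tau)\to\tau$ and $g_j(\tau)\to\tau-1$ uniformly on compact sets. Consider the holomorphic system
\be
\label{eqn.system}
f_1(\tau_1)=g_2(\tau_2)\,,\qquad f_1(\tau_1)\,g_1(\tau_1)=g_1(\tau_1)-f_2(\tau_2)\,.
\ee
Its limit is equivalent to $\tau_2=\tau_1+1$ and $\tau_1^2-\tau_1+2=0$, which has the nondegenerate solution
\[
\tau_1=\frac{1-i\sqrt7}{2}\,,\qquad\tau_2=\frac{3-i\sqrt7}{2}\,.
\]
By Rouch\'e's theorem, for large $c$ the system~\eqref{eqn.system} has a solution, and these solutions
converge to the one displayed. In particular $0<\arg(1/\tau_j)<\pi/2$, so Lemma~\ref{lem.lst} applies to
$V_1$ and $V_2$. Put
\[
D=f_1(\tau_1)=g_2(\tau_2)\,,\qquad U=g_1(\tau_1)\,,\qquad W=f_2(\tau_2)\,,
\]
so that $UD=U-W$. The two solid tori consistently give the edges $u,v,w,d$ the $\lambda$-lengths
$|U|,1,|W|,|D|$.

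For the moment, divide the bipyramid along its equator into two tetrahedra. In each of them, the pairs of
opposite edges are $(u,d)$, $(u,v)$ and $(v,w)$. The products $|UD|,|U|,|W|$ are the sides of the triangle
with vertices $0,U,W$. Since $W/U\to(1+i\sqrt7)/2$, for large $c$ this triangle is nondegenerate and
counterclockwise, and its angle at $0$ is acute. The dihedral angles at the three pairs are
\[
\varphi_1=\arg(W/U)<\pi/2\,,\qquad\varphi_2=\arg(-UD/W)\,,\qquad\varphi_3=\arg(1/D)\,.
\]
Modulo $2\pi$, the contributions to the angle sums are the arguments of the following numbers.
\[
\begin{array}{c|c|c|c}
\text{edge}&\text{bipyramid}&V_1&V_2\\ \hline
u&D^2&D^{-2}&\\
v&U^2/W^2&D^2/U^2&W^2/D^2\\
w&D^{-2}&&D^2\\
d&W^2/U^2&U^2&W^{-2}
\end{array}
\]
Here the column of the bipyramid represents $2(\varphi_1+\varphi_2)$, $2(\varphi_2+\varphi_3)$, $2\varphi_3$ and
$2\varphi_1$. The product of each row is $1$. So all angle sums lie in $2\pi\BZ$, and we have the complete
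hyperbolic structure.

The dihedral angles of the bipyramid along its equator are $2\varphi_1$ at the edge $31$, and
$\varphi_2+\varphi_3$ at the edges $12$ and $23$. All three are smaller than $\pi$. The bipyramid is therefore
strictly convex, and its axis divides it into three positively oriented ideal tetrahedra. These are the three
tetrahedra of $\calT_{n,c}$.
\end{proof}

\subsection{Passing to a knot in $S^3$}

\begin{proof}[Proof of Theorem~\ref{thm.geom}]
Let $c$ be a large multiple of $n$, and put $M=M_{n,c}$. Then $h\equiv1\pmod n$. By Lemma~\ref{lem.group},
$H_1(M;\BZ)$ has rank one, and the order of its torsion subgroup divides both $n$ and $h$. Hence
$H_1(M;\BZ)\cong\BZ$, and the abelianization $\alpha$ satisfies $\alpha(\gamma)=\pm n$ and $\alpha(\beta)=\pm h$.
In particular $\gamma$ is essential. The two $Z$-curves together bound $R_+$, so they are parallel.

Let $M(\beta)$ be the Dehn filling along $\beta$. Its universal cover is $S^3$ by the Poincar\'e
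conjecture~\cite{MT}. The preimage $\widehat M$ of $M$ in $S^3$ is the cyclic cover defined by $\alpha$ modulo
$h$. Since $n$ is prime to $h$, each $Z$-curve has connected preimage, and so does $\pt M$. Thus the filling
solid torus lifts to a single solid torus, and $\widehat M$ is the exterior of a knot in $S^3$.

By Proposition~\ref{prop.hyp}, the lift of $\calT_{n,c}$ is an ordered geometric triangulation of $\widehat M$.
It has exactly two $Z$-curves. The abelianization of $\pi_1(\widehat M)$ is $\alpha/h$, and it takes the value
$\pm n$ on the lifted curve $\gamma^h$. The two formulas of the theorem now follow from~\eqref{eqn.det1} and
Proposition~\ref{prop.face}.

Finally, the volume of $\widehat M$ is at least $h$ times that of the bipyramid. As $c\to\infty$, we have
$h\to\infty$ and the volume of the bipyramid has a positive limit. So we obtain infinitely many knots.
\end{proof}

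\begin{remark}
Call an edge a \emph{sink} if it is the edge $(03)$ of every tetrahedron that contains it. Dunfield
\cite[Section~8]{Dun} proved that if an ordered triangulation has essential $Z$-curves and no sink, then every
Dehn filling along a different slope has a taut foliation. For a knot in $S^3$ this forces the $Z$-curves to be
meridians, so $n=1$. Our examples avoid this obstruction because the axis of the bipyramid is a sink.
\end{remark}

\section{Examples}
\label{sec.example}

\subsection{The figure-eight knot and its sister}

This example proves Proposition~\ref{prop.signs}. Define $v_j\in\BZ^2$ for $j\in\BZ$ by $v_0=(1,0)$, $v_1=(0,1)$
and $v_{j+2}=v_{j+1}+v_j$. Layering the tetrahedra $[0,v_j,v_{j+1},v_{j+2}]$ triangulates the product of a
once-punctured torus with $\BR$. The linear map $\Phi$ with $\Phi(v_j)=v_{j+2}$ has trace $3$. The quotients
$M_\pm$ by $\pm\Phi$ are the figure-eight knot complement and its sister. For the fibration class $\alpha$, their
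Alexander polynomials are $t^2\mp3t+1$.

The involution $-1$ preserves every unoriented edge, every tetrahedron and every pair of opposite edges of the
layered triangulation. Hence $M_+$ and $M_-$ have the same matrices
$\bG_\alpha(t),\bG'_\alpha(t),\bG''_\alpha(t)$, as claimed.

The signed matrices distinguish them. The chain~\eqref{eqn.quad} of the $j$-th tetrahedron is
$2v_{j+1}-v_{j+2}-v_{j-1}$. Up to the signs of the columns and the choice of $t$ or $t^{-1}$,
\[
\bB_\alpha(t)=\begin{pmatrix}-t&2t-1\\2-t^{-1}&-t\end{pmatrix},\qquad
\det\bB_\alpha(t)\doteq(t-1)(t^2-3t+1)\,,
\]
and $\Bor_\alpha(t)=\bB_\alpha(\pm t)$ for $M_\pm$. For the sister we get
$\det\Bor_\alpha(t)\doteq(t+1)(t^2+3t+1)$. This agrees with~\eqref{eqn.det1}, since there is one $Z$-curve and
$\alpha(Z)=\pm2$.

\subsection{A three-tetrahedron example with $n=2$}

Take $n=2$ and $c=1$ in Section~\ref{sub.constr}, so that $V_1$ and $V_2$ are both the fold $V(1,1)$.
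Proposition~\ref{prop.hyp} does not cover this case, but it is small enough to check the formulas by hand.
By~\eqref{eqn.edges},
\[
\pi=\langle x,y\mid x^2y^{-1}x^2yx^{-1}y\rangle\,,\qquad\gamma=x^2\,,
\]
and Fox calculus gives $\Delta_\alpha(t)=t^4-t^2+1$. The edges are the axis, $u$, and $v=w=d$. For suitable lifts,
and up to the same conventions as above,
\[
\bB_\alpha(t)=\begin{pmatrix}
-1&-1&-1\\
1&t^2&-t\\
t^{-3}-t^{-5}&1-t^2&t^{-1}+t^{-2}
\end{pmatrix},\qquad
\det\bB_\alpha(t)\doteq\frac{t^4-t^2+1}{t-1}\,(t^2-1)^2\,.
\]
In the equations~\eqref{eqn.face}, let $x_j$ be the common value of the two faces with first edge $0j$. Eliminating
the other face variables leaves $x_1=0$, $x_2=x_3$ and $2x_3=0$. So $|\det\calA|=2$, in agreement with
Proposition~\ref{prop.face}.

\end{document}
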